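\documentclass[twoside,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mz}{\mathbb Z}
\newcommand{\mq}{\mathbb Q}
\newcommand{\mr}{\mathbb R}
\newcommand{\mc}{\mathbb C}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[A short proof of two one level density theorems]{A short proof of the one level density theorems for quadratic and quartic Hecke $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the generalized Riemann hypothesis, Gao and Zhao determined the one level density of low-lying zeros for a quadratic and a quartic family of Hecke $L$-functions over $\mq(i)$. We give a short proof of both results. It makes no use of metaplectic forms, and in the quartic case it widens the admissible support from $(-20/19,20/19)$ to $(-8/7,8/7)$.
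\end{abstract}

\maketitle

\section{Introduction}

N. Katz and P. Sarnak \cite{KS} conjectured that each natural family of $L$-functions has a symmetry type, a classical compact group whose eigenvalues model the zeros close to $s=1/2$. The simplest test of this is the one level density, which has been computed only when the Fourier transform of the test function has restricted support. For quadratic Dirichlet $L$-functions, A. E. \"Ozl\"uk and C. Snyder \cite{OS} reached the interval $(-2,2)$ under the generalized Riemann hypothesis (GRH), using Poisson summation over the family. P. Gao and L. Zhao \cite{GZ} did the same over the Gaussian field, and later found lower order terms \cite{GZ2}.

For characters of higher order, Poisson summation leads to Gauss sums at prime arguments. Following D. R. Heath-Brown and S. J. Patterson \cite{HBP,P}, one splits the sum over primes into sums of Type I and Type II. The Type I sums are then estimated through Dirichlet series of Gauss sums, whose analytic properties come from Kubota's metaplectic Eisenstein series. By this route, Gao and Zhao \cite{GZ} reached $(-20/19,20/19)$ for a quartic family, and C. David and A. M. G\"ulo\u{g}lu \cite{DG} reached $(-13/11,13/11)$ for a cubic one. Over function fields, C. David, A. Florea and M. Lal\'in \cite{DFL} treated every order, with $(-26/23,26/23)$ for order four. The metaplectic theory also underlies the recent work on quartic Gauss sums in \cite{DDHL} and the unconditional non-vanishing theorems in \cite{CFD,DIPP}.

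The purpose of this paper is to prove the two theorems of \cite{GZ} by simpler means. For a Hecke character $\chi$ of $\mq(i)$ and an even Schwartz function $\phi$, put
\[
 S(\chi,\phi)=\sum_{\gamma}\phi\left(\frac{\gamma\log X}{2\pi}\right),
\]
where $\frac12+i\gamma$ runs with multiplicity over the zeros of $L(s,\chi)$ in $0<\Re s<1$. Let $C(X)$ be the set of square-free $c\in\mz[i]$ with $(c,1+i)=1$ and $X\le N(c)\le 2X$. The two families consist of the quadratic characters $\chi_{i(1+i)^5c}$ and the quartic characters $\chi_{(1+i)^7c}$, whose definitions are recalled in Section \ref{sec:symbols}.

Let $\Phi_X$ be uniformly bounded functions, supported in $[1,2]$ and equal to $1$ on an interval $[1+o(1),2-o(1)]$ as $X\to\infty$. This covers the smooth weights of \cite{GZ} as well as the sharp cut-off.

\begin{theorem}\label{thm:quadratic}
Assume GRH. If $\phi$ is an even Schwartz function and $\hat\phi$ is compactly supported in $(-2,2)$, then
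\[
 \lim_{X\to\infty}\frac1{\#C(X)}\sum_{c\in C(X)}S(\chi_{i(1+i)^5c},\phi)\,\Phi_X\left(\frac{N(c)}X\right)
 =\int_{\mr}\phi(t)\left(1-\frac{\sin 2\pi t}{2\pi t}\right)\dif t .
\]
\end{theorem}

\begin{theorem}\label{thm:quartic}
Assume GRH. If $\phi$ is an even Schwartz function and $\hat\phi$ is compactly supported in $(-8/7,8/7)$, then
\[
 \lim_{X\to\infty}\frac1{\#C(X)}\sum_{c\in C(X)}S(\chi_{(1+i)^7c},\phi)\,\Phi_X\left(\frac{N(c)}X\right)
 =\int_{\mr}\phi(t)\dif t .
\]
\end{theorem}

The wider support raises the non-vanishing proportion $1/20$ of \cite{GZ} to $1/8$.

\begin{corollary}
Assume GRH. Then $L(1/2,\chi_{(1+i)^7c})\neq0$ for at least $(1/8+o(1))\#C(X)$ of the $c\in C(X)$.
\end{corollary}

\begin{proof}
Take the sharp cut-off and $\phi=\hat f^{\,2}$, where $f\in C_c^\infty(-4/7,4/7)$ is real and even with $\int f=1$. Then $S(\chi,\phi)$ is at least the order of vanishing at $1/2$, and $\int\phi=\int f^2$ can be made arbitrarily close to $7/8$.
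\end{proof}

Both proofs start from one observation. Under GRH, the sums $S(\chi,\phi)$ are bounded in mean square over the family, however large the support of $\hat\phi$ may be (Lemma \ref{lem:meansquare}). So the weight attached to $c$ may be replaced by any weight that is close to it in mean square.

In the quadratic case, this disposes of the square-free condition and of the varying cut-off before any computation is made. No sieve parameter grows with $X$, no Euler product is evaluated, and the second main term is found by dominated convergence.

In the quartic case, we use the same freedom to give $c$ a prime factor whose norm is a small power of $X$. We then apply Vaughan's identity before Poisson summation, not after it. In each resulting sum, one entry of the quartic symbol is a product of two variables and the other contains a long smooth variable. By reciprocity it does not matter which entry is which. Hence a single bilinear estimate (Proposition \ref{prop:bilinear}) handles both Type I and Type II, and Dirichlet series of Gauss sums never appear.

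Several ingredients are borrowed. Section \ref{sec:quadratic} keeps the plan of \cite{OS,GZ}, in which the squares in the dual sum give the second main term; the alternating form of the dual sum is due to K. Soundararajan \cite{S}. Majorizing a sum over zeros so as to shorten the sum over primes is a known device, used for example in \cite{GG}. Inserting a prime factor by Tur\'an's inequality is the method of H. Daboussi and I. K\'atai \cite{K}. The use of twisted multiplicativity of Gauss sums in bilinear forms comes from \cite{HBP,P}. What is new here, as far as we know, is the change of weight in this problem and the resulting symmetry between the two types of sums.

\subsection{Notations}
An element of $\mz[i]$ is \emph{odd} if it is prime to $1+i$, and \emph{primary} if it is $1$ modulo $(1+i)^3$. Every odd element has exactly one primary associate. The letters $a,b,d,l,m,n$ denote primary elements, $\varpi$ a primary prime, $c$ an odd element, and $j,k,r,x$ arbitrary elements of $\mz[i]$.

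We write $\mu$ and $\Lambda$ for the M\"obius and von Mangoldt functions of $\mz[i]$, $\one$ for the constant function $1$, and $*$ for Dirichlet convolution over primary elements. As usual, $e(t)=e^{2\pi it}$ and $\hat\phi(u)=\int\phi(t)e(-ut)\dif t$. The number $\eps>0$ is arbitrarily small and may change from line to line.

GRH is assumed throughout, and $X$ is large. By linearity we take $\phi$ real, so that $\hat\phi$ is real too.

\section{Preliminaries}

\subsection{Residue symbols}\label{sec:symbols}
Let $\leg{\cdot}{n}_4$ be the quartic residue symbol and $\leg{\cdot}{n}_2$ its square. The law of quartic reciprocity \cite[Theorem 6.9]{L} reads
\begin{equation}\label{eq:recip}
 \leg mn_4=(-1)^{\frac{N(m)-1}4\cdot\frac{N(n)-1}4}\leg nm_4 .
\end{equation}
By its supplements, $\leg in_4$ and $\leg{1+i}n_4$ depend only on $n$ modulo $16$. Thus for $r\ne0$ the map $(n)\mapsto\leg rn_4$ is a Hecke character modulo $16r$ of trivial infinite type. By Kummer theory, it is principal exactly when $r$ is a fourth power.

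For every odd $c$, square-free or not, set
\[
 \chi_{i(1+i)^5c}(n)=\leg{i(1+i)^5c}{n}_2,\qquad \chi_{(1+i)^7c}(n)=\leg{(1+i)^7c}{n}_4 .
\]
We write $\chi_c$ for whichever of the two is under discussion. It is non-principal, because of the power of $1+i$. By reciprocity, its conductor $\mathfrak f_c$ divides $16c$, and is divisible by $c$ when $c$ is square-free.

We use two standard consequences of GRH. The first is the prime ideal theorem \cite[Theorem 5.15]{IK}. The second follows from the Lindel\"of bound \cite[Corollary 5.20]{IK} and Perron's formula.

\begin{lemma}
Let $r\neq0$ and $y\ge1$. Put $\Delta(r)=1$ if $r$ is a fourth power, and $\Delta(r)=0$ otherwise. Then
\begin{align}
 \sum_{N(\varpi)\le y}\leg r\varpi_4\log N(\varpi)&=\Delta(r)y+O\left(y^{1/2}\log^2(2yN(r))\right),\label{eq:pnt}\\
 \sum_{N(n)\le y}\leg rn_4&\ll y^{1/2}(yN(r))^\eps\qquad\text{if }\Delta(r)=0.\label{eq:lindelof}
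\end{align}
\end{lemma}

We also need two elementary counts, valid for $y\ge1$. Uniformly in $r$ and $q\ne0$,
\begin{equation}\label{eq:lattice}
 \#\{x\equiv r\bmod q:\ N(x)\le y\}=\frac{\pi y}{N(q)}+O(y^{1/2}).
\end{equation}
A non-zero element is \emph{powerful} if no prime divides it exactly once. It is then a unit times a square times a cube, so there are $O(y^{1/2})$ powerful elements of norm at most $y$.

\subsection{The Gauss sums}
For a primitive character $\psi$ of $(\mz[i]/q)^*$, where $q=1$ is allowed, let
\[
 g(\psi)=\frac1{\sqrt{N(q)}}\sum_{x\bmod q}\psi(x)\,e\left(\Re\frac xq\right).
\]
Then $|g(\psi)|=1$. If $\psi_1,\psi_2$ have coprime moduli $q_1,q_2$, the Chinese remainder theorem gives
\begin{equation}\label{eq:crt}
 g(\psi_1\psi_2)=\psi_1(q_2)\psi_2(q_1)g(\psi_1)g(\psi_2).
\end{equation}
Nothing more about quartic Gauss sums will be used. In the quadratic case we need the following classical evaluation.

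\begin{lemma}\label{lem:gauss}
The character $\psi=\leg\cdot\varpi_2$ modulo $\varpi$ has $g(\psi)=1$.
\end{lemma}

\begin{proof}
Suppose that $\varpi=s+ti$ has prime norm $p$, so that $s$ is odd. Taking rational residues $x$, Gauss's evaluation gives $g(\psi)=\leg sp=\leg p{|s|}=\leg{t^2}{|s|}=1$, in terms of Jacobi symbols. Otherwise $\varpi=-p$ with $p\equiv3\bmod4$, and $\psi(s+ti)=\leg{s^2+t^2}p$. The sum of this over $t\bmod p$ is $p-1$ if $p\mid s$ and $-1$ if not. Hence $pg(\psi)=(p-1)+1$.
\end{proof}

\subsection{Poisson summation}
Let $w\in C_c^\infty(0,\infty)$. The Fourier transform of the radial function $w(|\zeta|^2)$ on $\mc$ is the Schwartz function $\widetilde w(|\zeta|^2)$, where
\[
 \widetilde w(t)=\pi\int_0^\infty w(y)J_0(2\pi\sqrt{ty})\dif y .
\]
Thus $\widetilde w$ is smooth on $[0,\infty)$, and it decays rapidly together with all its derivatives.

\begin{lemma}\label{lem:poisson}
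For $\psi$ primitive modulo $q$ and $Y>0$,
\[
 \sum_x\psi(x)w\left(\frac{N(x)}Y\right)=\frac{g(\psi)Y}{\sqrt{N(q)}}\sum_k\overline\psi(k)\,\widetilde w\left(\frac{YN(k)}{N(q)}\right).
\]
\end{lemma}

\begin{proof}
The lattice $\mz[i]$ is self-dual for the pairing $\Re(xk)$. Apply Poisson summation to each class modulo $q$, and use $\sum_{x\bmod q}\psi(x)e(\Re(kx/q))=\overline\psi(k)g(\psi)\sqrt{N(q)}$.
\end{proof}

\subsection{The explicit formula}
Put
\[
 F(c)=F_\phi(c)=\frac2{\log X}\Re\sum_n\frac{\Lambda(n)\chi_c(n)}{\sqrt{N(n)}}\,\hat\phi\left(\frac{\log N(n)}{\log X}\right).
\]
We apply the explicit formula \cite[Theorem 5.12]{IK} to the primitive character inducing $\chi_c$. Uniformly for odd $c$ with $N(c)\le2X$, it gives
\begin{equation}\label{eq:explicit}
 S(\chi_c,\phi)=\hat\phi(0)\frac{\log N(\mathfrak f_c)}{\log X}-F_\phi(c)+o(1).
\end{equation}
Here the gamma factor and the prime $1+i$ contribute $O(1/\log X)$. The primes dividing $c$ are negligible since, on splitting the sum at $N(\varpi)=\log X$,
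\begin{equation}\label{eq:ramified}
 \sum_{\varpi\mid c}\frac{\log N(\varpi)}{\sqrt{N(\varpi)}}\ll\sqrt{\log X}.
\end{equation}

\begin{lemma}\label{lem:meansquare}
Whenever $\hat\phi$ has compact support, $\displaystyle\sum_{N(c)\le2X}F_\phi(c)^2\ll_\phi X$.
\end{lemma}

\begin{proof}
Fix an even Schwartz function $\phi_0\ge0$ with $\int_{-1}^1\phi_0=1$ and $\hat\phi_0$ supported in $[-1/6,1/6]$. Let $\phi_1$ be the additive convolution of $\phi_0$ with $t\mapsto\max_{|y-t|\le1}|\phi(y)|$. Then $\phi_1$ is an even Schwartz function, $\phi_1\ge|\phi|$, and $\hat\phi_1$ is supported in $[-1/6,1/6]$. All $\gamma$ are real, so $|S(\chi_c,\phi)|\le S(\chi_c,\phi_1)$. Using \eqref{eq:explicit} on both sides, and bounding the proper prime powers trivially, we get
\[
 F_\phi(c)\ll1+\Bigg|\sum_{N(\varpi)\le X^{1/6}}\frac{\chi_c(\varpi)\log N(\varpi)}{\sqrt{N(\varpi)}\log X}\,\hat\phi_1\left(\frac{\log N(\varpi)}{\log X}\right)\Bigg|.
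\]
If $\varpi\ne\varpi'$, then $\chi_c(\varpi)\overline{\chi_c(\varpi')}$ has period $2\varpi\varpi'$ in $c$ and mean zero. By \eqref{eq:lattice}, its sum over $N(c)\le 2X$ is $O(X^{1/2}N(\varpi\varpi'))$. Expanding the square therefore gives
\[
 \sum_{N(c)\le2X}F_\phi(c)^2\ll X+X\sum_{N(\varpi)\le X}\frac{\log^2N(\varpi)}{N(\varpi)\log^2X}+X^{1/2}\Bigg(\sum_{N(\varpi)\le X^{1/6}}N(\varpi)^{1/2}\Bigg)^2\ll X.\qedhere
\]
\end{proof}

\subsection{A change of weight}\label{sec:weight}
Let $z\ge3$. Put $\kappa(d)=\mu(l)$ if $d=l^2$ and all prime factors of $l$ have norm at most $z$, and $\kappa(d)=0$ otherwise. Then $\kappa$ has finite support, and $h=\kappa*\one$ is the indicator function of the elements divisible by no $\varpi^2$ with $N(\varpi)\le z$. We give $h$ the same value on associates. Fix also $w\in C_c^\infty(1,2)$ with $0\le w\le1$ and $w=1$ on $[1+1/z,2-1/z]$. None of $\kappa$, $h$, $w$ depends on $X$.

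\begin{lemma}\label{lem:weight}
Let $I\in\mr$. Suppose that, for each fixed $z$,
\begin{equation}\label{eq:goal}
 \sum_ch(c)\,w\left(\frac{N(c)}X\right)(F(c)-I)=o(X).
\end{equation}
Then
\[
 \lim_{X\to\infty}\frac1{\#C(X)}\sum_{c\in C(X)}S(\chi_c,\phi)\,\Phi_X\left(\frac{N(c)}X\right)=\hat\phi(0)-I.
\]
\end{lemma}

\begin{proof}
For large $X$, the bounded weights $\mu^2(c)\Phi_X(N(c)/X)$ and $h(c)w(N(c)/X)$ agree unless $N(c)/X$ is within $1/z$ of $1$ or $2$, or $\varpi^2\mid c$ for some $\varpi$ with $N(\varpi)>z$. So they differ at $O(X/z)$ values of $c$. By \eqref{eq:goal}, Cauchy's inequality and Lemma \ref{lem:meansquare},
\[
 \limsup_{X\to\infty}\frac1X\Bigg|\sum_{c\in C(X)}\Phi_X\left(\frac{N(c)}X\right)(F(c)-I)\Bigg|\ll z^{-1/2}.
\]
As $z$ is arbitrary, the left side is zero. Now \eqref{eq:explicit} gives $S(\chi_c,\phi)=\hat\phi(0)-F(c)+o(1)$ on $C(X)$. Since the odd square-free elements have positive density, we also have $\sum_{c\in C(X)}\Phi_X(N(c)/X)\sim\#C(X)\asymp X$, and the lemma follows.
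\end{proof}

\section{Proof of Theorem \ref{thm:quadratic}}\label{sec:quadratic}

Here $\chi_c=\chi_{i(1+i)^5c}$, and $\hat\phi$ is supported in $[-\sigma,\sigma]$ with $\sigma<2$. By Plancherel's formula, the limit claimed is $\hat\phi(0)-I$ with $I=\int_0^1\hat\phi$. We verify \eqref{eq:goal} for this $I$.

\subsection{The first main term}
Opening $h=\kappa*\one$ turns the left side of \eqref{eq:goal} into a fixed finite combination of the sums $\sum_cw(N(l^2c)/X)(F(l^2c)-I)$. For fixed $l$ we have $F(l^2c)=F(c)+o(1)$. After rescaling $w$, it is thus enough to prove \eqref{eq:goal} with $h=\one$ and any fixed $w\in C_c^\infty(0,2)$.

Cubes and higher powers of primes contribute $o(1)$ to $F(c)$. By \eqref{eq:pnt} and \eqref{eq:ramified}, the squares contribute $\int_0^\infty\hat\phi+o(1)$. Since $\sum_cw(N(c)/X)=\frac12\widetilde w(0)X+o(X)$, it remains to show that
\begin{equation}\label{eq:primes}
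\begin{split}
 E&:=\frac2{X\log X}\sum_\varpi\frac{\log N(\varpi)}{\sqrt{N(\varpi)}}\,\hat\phi\left(\frac{\log N(\varpi)}{\log X}\right)\sum_c\chi_c(\varpi)w\left(\frac{N(c)}X\right)\\
 &\longrightarrow-\frac{\widetilde w(0)}2\int_1^\infty\hat\phi(u)\dif u.
\end{split}
\end{equation}

\subsection{The second main term}
Absorb the unit $i$ into $c$, and write the sum over odd $c$ as the sum over all elements minus that over the multiples of $1+i$. Lemmas \ref{lem:gauss} and \ref{lem:poisson} give
\begin{align*}
 \sum_c\chi_c(\varpi)w\left(\frac{N(c)}X\right)
 &=\sum_x\leg{(1+i)x}\varpi_2w\left(\frac{N(x)}X\right)-\sum_x\leg x\varpi_2w\left(\frac{2N(x)}X\right)\\
 &=\frac X{2\sqrt{N(\varpi)}}\sum_{k\ne0}(-1)^{N(k)}\leg k\varpi_2\widetilde w\left(\frac{XN(k)}{2N(\varpi)}\right).
\end{align*}
Indeed, the first sum over $x$ produces each $k$ divisible by $1+i$ with weight $2$, and the second produces every $k$ with weight $1$. Hence
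\[
 E=\frac1{\log X}\sum_{k\ne0}(-1)^{N(k)}\sum_\varpi\leg k\varpi_2f_k(N(\varpi))\log N(\varpi),
\]
where
\[
 f_k(y)=\frac1y\,\hat\phi\left(\frac{\log y}{\log X}\right)\widetilde w\left(\frac{XN(k)}{2y}\right),\qquad
 f_k'(y)\ll\frac1{y^2}\left(\frac y{XN(k)}\right)^{1+\eps}.
\]
We evaluate every inner sum by partial summation from \eqref{eq:pnt} with $r=k^2$. The errors add up to
\[
 \ll\sum_{k\ne0}\frac{\log^2(XN(k))}{(XN(k))^{1+\eps}}\int_1^{X^\sigma}y^{-1/2+\eps}\dif y\ll X^{\sigma/2-1+2\eps}=o(1).
\]
The main term $\int_1^\infty f_k$ occurs exactly when $k=j^2$, and each such $k$ arises from two values of $j$. Substituting $y=X^u$, we find
\begin{equation}\label{eq:theta}
 E=\frac12\int_0^\infty\hat\phi(u)\,\Theta\left(\tfrac12X^{1-u}\right)\dif u+o(1),\qquad
 \Theta(t)=\sum_{j\ne0}(-1)^{N(j)}\widetilde w\left(tN(j)^2\right).
\end{equation}

\subsection{Conclusion}
The function $\Theta$ is continuous on $(0,\infty)$ and tends to $0$ at infinity. To find its limit at $0$, note that $G(\zeta)=\widetilde w(|\zeta|^4)$ is a Schwartz function on $\mc$ and that $(-1)^{N(j)}=e(\Re(j(1+i)/2))$. With $\widehat G$ the Fourier transform of $G$, Poisson summation gives
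\[
 \Theta(t)+\widetilde w(0)=t^{-1/2}\sum_k\widehat G\left(t^{-1/4}\left(k-\tfrac{1+i}2\right)\right)\longrightarrow0\qquad(t\to0).
\]
So $\Theta$ is bounded, and $\Theta(\frac12X^{1-u})$ tends to $0$ for $u<1$ and to $-\widetilde w(0)$ for $u>1$. Dominated convergence in \eqref{eq:theta} yields \eqref{eq:primes}, and with it Theorem \ref{thm:quadratic}. \qed

\section{Proof of Theorem \ref{thm:quartic}}

\subsection{A bilinear estimate}
We begin with a simple inequality of large sieve type.

\begin{lemma}\label{lem:sieve}
For $B,R\ge1$ and $|\theta(a,d,k)|\le1$,
\[
 \sum_{N(b)\le B}\Bigg|\sum_{0<N(adk)\le R}\theta(a,d,k)\leg{a^2dk^3}b_4\Bigg|\ll(BR)^\eps\left(BR^{1/2}+B^{3/4}R\right).
\]
\end{lemma}

\begin{proof}
By Cauchy's inequality, the square of the left side is
\[
 \ll B\sum_{a,d,k}\ \sum_{a',d',k'}\Bigg|\sum_{N(b)\le B}\leg rb_4\Bigg|,\qquad r=a^2dk^3\left(a'^2d'k'^3\right)^3 .
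\]
There are $O(R^{2+\eps})$ sextuples. If $r$ is not a fourth power, the sum over $b$ is $O(B^{1/2}(BR)^\eps)$ by \eqref{eq:lindelof}. If $r$ is a fourth power, then $adka'd'k'$ is powerful, because none of the six variables occurs in $r$ with exponent divisible by $4$. This product has norm at most $R^2$, so it takes $O(R)$ values. By the divisor bound there are $O(R^{1+\eps})$ such sextuples, and for these we bound the sum over $b$ by $O(B)$.
\end{proof}

Call a smooth function \emph{admissible} if it is supported in $[1/2,2]$ and each of its derivatives is bounded independently of $X$.

\begin{proposition}\label{prop:bilinear}
Let $1\le M,Y,D\le X^2$ and $1\le B_1\le B_2$, and let $v,w$ be admissible. Let $\alpha,\beta,\lambda,\omega$ be bounded by $1$ in modulus. Suppose that $\beta$ is supported on $B_1\le N(b)\le B_2$, that $\lambda$ is supported on $N(d)\le D$, and that $\omega(m,n)$ depends only on $m$ and $n$ modulo $16$. Then
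\begin{multline*}
 \sum_{m,n}(\alpha*\beta)(m)\,(\lambda*\one)(n)\,\omega(m,n)\leg nm_4v\left(\frac{N(m)}M\right)w\left(\frac{N(n)}Y\right)\\
 \ll X^\eps\left((MYB_2)^{1/2}+M^{3/2}DB_1^{-1/4}+M^{1/4}Y\right).
\end{multline*}
\end{proposition}

\begin{proof}
We first pass to primitive characters. Expand $\omega$, together with the condition that $n$ be primary, in characters modulo $16$. The character of $m$ can be absorbed into $\alpha$ and $\beta$. So we may replace $\omega(m,n)$ by a character $\xi(n)$ modulo $16$, and write $n=dx$ with $x$ running over all of $\mz[i]$.

Write $m=m_0m_1$, with $m_0$ powerful, $m_1$ square-free and $(m_0,m_1)=1$. Let $\psi$, of modulus $q\mid16m_0$, be the primitive character inducing $\xi(\cdot)\leg\cdot{m_0}_4$. Then
\[
 (\alpha*\beta)(m)=\sum_{a_0b_0=m_0}\ \sum_{ab=m_1}\alpha(a_0a)\beta(b_0b),\qquad
 \xi(x)\leg x{m_0}_4=\psi(x)\sum_{(r)\mid(x,2m_0)}\mu(r).
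\]
Fix $m_0$ and one of the $O(X^\eps)$ choices of $a_0$, $b_0$ and the ideal $(r)$. Put $M_1=M/N(m_0)$ and $Y_1=Y/N(r)$. After replacing $x$ by $rx$, we have to estimate
\[
 \Sigma=\sum_{(a,b)=1}\sum_d\alpha_1(a)\beta_1(b)\lambda_1(d)\leg d{ab}_4v\left(\frac{N(ab)}{M_1}\right)\sum_x\psi(x)\leg x{ab}_4w\left(\frac{N(dx)}{Y_1}\right).
\]
The new coefficients are bounded by $1$. They restrict $a,b$ to square-free elements prime to $m_0$, with $B_1/N(m_0)\le N(b)\le B_2$ and $N(d)\le D$.

Next we apply Poisson summation. The character of $x$ is primitive modulo $qab$. By \eqref{eq:crt} and \eqref{eq:recip}, its Gauss sum is a function of $a$, times a function of $b$, times
\[
 \leg ab_4\leg ba_4=\pm\leg{a^2}b_4 .
\]
We split the sum according to $N(b)\bmod8$, after which the sign depends on $a$ alone. Lemma \ref{lem:poisson} turns each of the two parts into
\begin{multline}\label{eq:dual}
 \sum_{a,b,d,k}\alpha_2(a)\beta_2(b)\lambda_1(d)\overline\psi(k)\leg{dk^3}a_4\leg{a^2dk^3}b_4\\
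 \times\frac{Y_1}{N(d)\sqrt{N(qab)}}\,v\left(\frac{N(ab)}{M_1}\right)\widetilde w\left(\frac{Y_1N(k)}{N(dqab)}\right),
\end{multline}
with $|\alpha_2|\le|\alpha_1|$ and $|\beta_2|\le|\beta_1|$. The condition $(a,b)=1$ is now enforced by the symbol.

The term $k=0$ vanishes unless $qab$ is a unit, and then $m=m_0$ is a fourth power. There are $O(M^{1/4})$ such $m$, so these terms contribute $O(X^\eps M^{1/4}Y)$ in all.

For $k\ne0$, restrict to dyadic ranges $N(b)\asymp B$ and $N(d)\asymp D_1$, so that $N(a)\asymp M_1/B$. Put $Q=N(q)M_1\ll M$. By the decay of $\widetilde w$, we may assume $N(k)\le X^\eps D_1Q/Y_1$ with a negligible error. Then
\[
 N(adk)\ll R:=X^\eps\frac{M_1D_1^2Q}{BY_1}.
\]
Separate the variables in $v$ and $\widetilde w$ by Mellin inversion on the line $\Re s=\eps$. Both Mellin transforms decay rapidly there, so this costs a factor $O(X^\eps)$. Apart from $\leg{a^2dk^3}b_4$, the summand in \eqref{eq:dual} is now a function of $b$ times a function of $(a,d,k)$. Lemma \ref{lem:sieve} bounds the sum by
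\begin{align*}
 X^\eps\frac{Y_1}{D_1Q^{1/2}}\left(BR^{1/2}+B^{3/4}R\right)
 &\ll X^\eps\left((M_1Y_1B)^{1/2}+M_1Q^{1/2}D_1B^{-1/4}\right)\\
 &\ll\frac{X^\eps}{N(m_0)^{1/2}}\left((MYB_2)^{1/2}+M^{3/2}DB_1^{-1/4}\right).
\end{align*}
Finally, the sum of $N(m_0)^{-1/2}$ over powerful $m_0$ of norm at most $2M$ is $O(\log X)$.
\end{proof}

\subsection{Inserting a prime factor}
From now on $\chi_c=\chi_{(1+i)^7c}$, and $\hat\phi$ is supported in $[-\sigma,\sigma]$ with $\sigma<8/7$. We fix $z,\kappa,h,w$ as in Section \ref{sec:weight} and prove \eqref{eq:goal} with $I=0$.

Fix $0<\eta\le1/200$ with $7\sigma/8\le1-2\eta$, and let $0<\delta\le\eta/3$. Put
\[
 \mathcal P=\{\varpi:X^\delta<N(\varpi)\le X^\eta\},\qquad
 L=\sum_{\varpi\in\mathcal P}\frac1{N(\varpi)},\qquad
 \nu(c)=\frac1L\#\{\varpi\in\mathcal P:\varpi\mid c\}.
\]
Then $L\to\log(\eta/\delta)$ as $X\to\infty$. We have Tur\'an's inequality
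\[
 \sum_{N(c)\le2X}(\nu(c)-1)^2\le\frac1{L^2}\sum_{\varpi,\varpi'\in\mathcal P}\ \sum_{N(x)\le2X}\left(1_{\varpi\mid x}-\frac1{N(\varpi)}\right)\left(1_{\varpi'\mid x}-\frac1{N(\varpi')}\right)\ll\frac XL,
\]
since by \eqref{eq:lattice} the inner sum is $O(X/N(\varpi))$ if $\varpi=\varpi'$, and $O(X^{1/2})$ otherwise.

By Cauchy's inequality and Lemma \ref{lem:meansquare}, replacing $h$ by $\rho=\nu h$ changes the left side of \eqref{eq:goal} by $O(XL^{-1/2})$, with a constant independent of $\delta$. As $\delta$ can be taken arbitrarily small, it suffices to prove that, for each fixed $\delta$,
\begin{equation}\label{eq:goal4}
 \sum_c\rho(c)\,w\left(\frac{N(c)}X\right)F(c)=o(X).
\end{equation}
Implied constants may now depend on $z$, $\eta$ and $\delta$.

Let $\alpha_0=L^{-1}1_{\mathcal P}$ and $\lambda_0=\alpha_0*\kappa$. Since $X^\delta>z$, we have $h(\varpi b)=h(b)$ for $\varpi\in\mathcal P$, and so
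\begin{equation}\label{eq:twoforms}
 \rho=\alpha_0*h=\lambda_0*\one .
\end{equation}
Here $\lambda_0$ is bounded and supported on $N(d)\ll X^\eta$. Thus $\rho$ can play either role in Proposition \ref{prop:bilinear}.

Write $c=\iota m$ with $\iota$ a unit. Split the sum defining $F$ by a smooth partition of unity into ranges $N(n)\asymp P$, where $P\le2X^\sigma$ runs over $1,2,4,\dots$. The left side of \eqref{eq:goal4} becomes $\frac2{\log X}\Re\sum_{\iota,P}P^{-1/2}T(\Lambda)$, where
\[
 T(f)=\sum_{m,n}\rho(m)f(n)\leg{\iota(1+i)^7}n_4\leg mn_4w\left(\frac{N(m)}X\right)v\left(\frac{N(n)}P\right)
\]
and $v$ is admissible, uniformly in $P$. So \eqref{eq:goal4} will follow from
\begin{equation}\label{eq:T}
 \frac{T(\Lambda)}{XP^{1/2}}\ll X^{-\delta/3}+P^{-1/4}.
\end{equation}

\subsection{Estimation of $T(\Lambda)$ for small $P$}
Let $P\le X^{1-2\eta}$. By \eqref{eq:recip}, $\leg mn_4=\leg{\pm n}m_4$ with a sign depending only on $n$. If $n$ is not a fourth power, then neither is $-n$. In that case \eqref{eq:twoforms}, \eqref{eq:lindelof} and partial summation bound the sum over $m$ by
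\[
 X^\eps\sum_{N(d)\ll X^\eta}\left(\frac X{N(d)}\right)^{1/2}\ll X^{1/2+\eta/2+\eps}.
\]
If $n$ is a fourth power, we use the trivial bound $O(X)$. Hence $T(\Lambda)\ll PX^{1/2+\eta/2+\eps}+XP^{1/4}$, which gives \eqref{eq:T}.

\subsection{Estimation of $T(\Lambda)$ for large $P$}
Let $X^{1-2\eta}<P\le2X^\sigma$, and put $U=P/X^{1-2\eta}$. With subscripts indicating restrictions on the norm, Vaughan's identity reads
\begin{equation}\label{eq:vaughan}
 \Lambda_{>U}=\Lambda_{>U}*(\mu_{>U}*\one)+\mu_{\le U}*\log N-(\mu_{\le U}*\Lambda_{\le U})*\one .
\end{equation}
It follows from $\Lambda_{>U}=\Lambda_{>U}*\mu*\one$ and $\Lambda*\one=\log N$. We have $T(\Lambda)=T(\Lambda_{>U})$, and all the coefficients that occur are $O(X^\eps)$ on elements of norm at most $2P$.

\emph{Type II.} In the first term on the right of \eqref{eq:vaughan}, both factors have norm greater than $U$. On the support of $v$, both therefore have norm at most $2P/U=2X^{1-2\eta}$. Either the first has norm greater than $P^{1/2}$, or it does not and the second has norm at least $P^{1/2}/2$. So this term is a sum of two convolutions $f=\alpha*\beta$, with $B_1=P^{1/2}/2$ and $B_2=2X^{1-2\eta}$.

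Write $\rho=\lambda_0*\one$. Proposition \ref{prop:bilinear}, with the letters $m,n$ interchanged and with $M=P$, $Y=X$, $D\ll X^\eta$, gives
\[
 \frac{T(f)}{XP^{1/2}}\ll X^\eps\left(X^{-\eta}+P^{7/8}X^{\eta-1}+P^{-1/4}\right)\ll X^{-\eta+\eps},
\]
because $7\sigma/8\le1-2\eta$.

\emph{Type I.} In the second term of \eqref{eq:vaughan}, write $\log N(n/d)=\log(N(n)/P)+\log(P/N(d))$ and absorb the first logarithm into $v$. The last two terms of \eqref{eq:vaughan} then yield three sums $T(f)$ with $f=\lambda*\one$, where $\lambda$ is supported on $N(d)\le U^2$.

This time we invert the symbol $\leg mn_4$ by \eqref{eq:recip} and write $\rho=\alpha_0*h$. On the support of $w$, the argument of $h$ has norm between $B_1=X^{1-\eta}$ and $B_2=2X^{1-\delta}$. Proposition \ref{prop:bilinear}, with $M=X$, $Y=P$, $D=U^2$, gives
\[
 \frac{T(f)}{XP^{1/2}}\ll X^\eps\left(X^{-\delta/2}+P^{3/2}X^{-7/4+5\eta}+P^{1/2}X^{-3/4}\right)\ll X^{-\delta/2+\eps}.
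\]
Here we used $P\ll X^{8/7}$, so that the middle term is $O(X^{-1/28+5\eta})=O(X^{-\eta})$. The saving $X^{-\delta/2}$ in the first term is what the inserted prime factor provides.

This proves \eqref{eq:T} for all $P$, and hence \eqref{eq:goal4}. Theorem \ref{thm:quartic} now follows from Lemma \ref{lem:weight}. \qed

\end{document}
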